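\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\cat}{{}^{\frown}}

\title{A short proof of the tight-minimal dichotomies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of C\'aceres-Rigo and Ferenczi that a
Banach space with an admissible system of blocks $(\D,\A)$ has a block subspace
which is $\A$-tight or $\A$-minimal. The third dichotomy of Ferenczi and
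Rosendal is a special case. The proof rests on a pigeonhole lemma for sets of
integers with long gaps, two diagonalizations and one induction. It involves no
games, determinacy or perturbation of vectors, and it shows that the
approximation hypothesis on the system of blocks is unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Banach spaces are real and infinite dimensional, and subspaces are closed and
infinite dimensional, unless we say otherwise. The classification program of
W.~T.~Gowers \cite{Gow} looks for dichotomies which place some subspace of any
given space in one of two opposite classes. One such class is that of
\emph{minimal} spaces, those which embed into all their subspaces.
V.~Ferenczi and Ch.~Rosendal found the opposite class. They call a basis
$(e_n)_n$ \emph{tight} if to each Banach space $Y$ one can associate intervals
$I_0<I_1<\cdots$ so that $Y$ embeds into no space
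$[e_n: n\notin\bigcup_{j\in J}I_j]$ with $J$ infinite.

\begin{teor}[Third dichotomy, \cite{FR}]\label{third}
Every Banach space has a minimal subspace or a subspace with a tight basis.
\end{teor}

The same question arises for more restrictive embeddings: as a disjointly
supported sequence, as a block sequence, or as a subsequence.
A.~C.~C\'aceres-Rigo and Ferenczi \cite{CF} treat all of these at once by means
of an \emph{admissible system of blocks} $(\D,\A)$. The set $\D$ prescribes the
vectors from which block sequences are built, and $\A$ prescribes the sequences
onto which an embedding may send a basis. Definitions are recalled in
Section~\ref{sec:adm}. Our purpose is to give a simple proof of their main
result.

\begin{teor}[{\cite[Theorem 1.2]{CF}}]\label{main}
If $(\D,\A)$ is an admissible system of blocks for a Banach space $E$ with a
normalized basis, then some $\D$-block subspace of $E$ is $\A$-tight or
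$\A$-minimal.
\end{teor}

The proof in \cite{CF} adapts that of \cite{FR}. Both introduce two infinite
games and use open determinacy. They turn strategies of the first player into
intervals by means of finite nets of vectors, diagonalize separately over the
constants of embedding, and transfer strategies of the second player from one
game to the other. Rosendal's ordinal variant \cite{Ros} of the dichotomy uses
adversarial games, and the local version of W.~Cuellar Carrera, N.~de Rancourt
and Ferenczi \cite{CRF} uses the formalism of Gowers spaces.

The proof below needs none of these steps and quotes no earlier result. It uses
only three of the axioms imposed on $\A$ in \cite{CF}. In particular it does not
use the approximation condition \cite[Definition 3.9]{CF}, so the dichotomy
holds for every set of blocks and every admissible set. As in \cite{CF}, the
minimal subspace is obtained with a uniform constant. We do not address the
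continuous choice of the intervals, which is proved in \cite{FR} but is not part
of Theorem~\ref{main}.

\subsection{A sketch of the proof}

If $Y$ is not tight in $X$, then $Y$ embeds into subsequences of $X$ with
arbitrarily long gaps. We say that a finite partial embedding is \emph{accepted}
if it extends to embeddings into such subsequences, starting arbitrarily far out.
A pigeonhole lemma shows that one more vector can always be added to the image of
an accepted partial embedding. Vectors can also be added to its domain, simply by
restricting the embeddings which witness acceptance.

There are countably many partial embeddings. Two diagonalizations therefore
produce a block sequence in which the domain can be extended by any vectors far
enough out, while the image can be extended within any prescribed block subspace
$M$. An induction then builds a block sequence $S$ together with embeddings
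$Y\emb S\emb M$, for a fixed $Y$.

The scheme of stabilizing twice a countable set of states and concluding by
induction is due to A.~Pe\l czar \cite{Pel}. Ferenczi \cite{Fer} added a finite
dimensional subspace to the states in order to handle images which are not
successive. The composition of two embeddings at the end is as in
\cite{Fer,FR}. Our notion of largeness is suggested by the description of
tightness through Baire category due to Ferenczi and G.~Godefroy \cite{FG}. The
pigeonhole lemma is an elementary form of the familiar localization of a
non-meager set to a basic open set, and is close to arguments on
$\sigma$-bounded sets \cite{Kec}. The word ``accept'' comes from combinatorial
forcing. Our contribution is to define acceptance directly by largeness instead
of by winning strategies, with the constant as part of the state. This is what
removes the steps listed above.

\section{Preliminaries}

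Fix a Banach space $E$ with a normalized basis $(e_n)_n$, and an integer $C$
bounding its basis constant. Fix also a countable set $\D$ of nonzero finitely
supported vectors which contains every $e_n$.

For sets of integers, $a<B$ means that every element of $a$ is smaller than every
element of $B$, and $m<B$ means $\{m\}<B$. For vectors and sequences of vectors,
$<$ refers to their supports. These conditions are vacuous if one side is empty.
We write $[u]$ for the closed linear span of a sequence $u$, and $|u|$ for its
length. For sequences of equal length, $u\sim_K v$ means that
\[
K^{-1}\Big\|\sum\lambda_nu_n\Big\|\le\Big\|\sum\lambda_nv_n\Big\|
\le K\Big\|\sum\lambda_nu_n\Big\|
\]
for all finitely supported scalar sequences $(\lambda_n)_n$.

A \emph{block sequence} is always a sequence $X=(x_n)_n$ of normalized vectors
of $\D$ with $x_0<x_1<\cdots$. It is infinite unless called finite, and finite
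block sequences may be empty. The spans of block sequences are the
\emph{$\D$-block subspaces}. For $A\subseteq\N$, put $X_A=(x_n)_{n\in A}$.
Concatenation is denoted by $\cat$. If $s$ is a finite block sequence, $s\cat X$
stands for $s$ followed by those terms of $X$ which are supported after $s$.

We write $Y\le X$ if all terms of $Y$ lie in $[X]$, and $Y\le^*X$ if all but
finitely many do. A finitely supported vector of $[X]$ is a linear combination of
terms of $X$ whose supports are contained in its own. In particular, $\le^*$ is
transitive.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] If $X_0\ge^*X_1\ge^*\cdots$ are block sequences, there is a block
sequence $Z$ with $Z\le^*X_k$ for all $k$.
\item[(ii)] Two block sequences which differ only in their first $k$ terms are
$(1+4kC)$-equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $z_k$ be a term of $X_k$ which is supported after $z_0,\dots,z_{k-1}$ and
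lies in $[X_0]\cap\dots\cap[X_k]$.

(ii) We have $\|\sum\lambda_n(x_n-x'_n)\|\le2\sum_{n<k}|\lambda_n|
\le4kC\|\sum\lambda_nx_n\|$, and the same with the two sequences exchanged.
\end{proof}

\section{Admissible sets and embeddings}\label{sec:adm}

From now on, $\A\subseteq\D^\omega$ is a set with the following properties.
\begin{enumerate}
\item[(A1)] $\A$ is closed: if every initial segment of $u$ is an initial segment
of a member of $\A$, then $u\in\A$.
\item[(A2)] Every block sequence belongs to $\A$.
\item[(A3)] Let $X$ be a block sequence, let $w\in\A$ be equivalent to $X$, and
let $T:[X]\to[w]$ be the isomorphism with $Tx_n=w_n$. If $u\in\A$ has its terms
in $[X]$, then $(Tu_n)_n\in\A$.
\end{enumerate}

Every admissible system of blocks satisfies these assumptions. Indeed, a set of
blocks \cite[Definition 3.2]{CF} contains the basis and is a subset of the
countable set $\DD$ of nonzero finite $\mathbf F$-linear combinations of the
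$e_n$. Here $\mathbf F$ is a countable subfield of $\mathbb R$ containing the
norms of all such combinations. Moreover, (A1) and (A2) are given by conditions
a) and b) in the definition of an admissible set \cite[Definition 3.6]{CF}, and
(A3) is a special case of condition c), since $(Tu_n)_n$ is the sequence denoted
there by $u\ast_Xw$.

\begin{defi}[{\cite[Definitions 4.1, 4.2, 7.1 and 7.2]{CF}}]
Let $X$ be a block sequence and $Y$ a normalized basic sequence.
\begin{enumerate}
\item[(i)] We write $Y\emb_KX$ if some $u\in\A$ with terms in $[X]$ satisfies
$u\sim_KY$, and $Y\emb X$ if this holds for some $K$.
\item[(ii)] $X$ is \emph{$\A$-minimal} if $X\emb M$ for every block sequence
$M\le X$.
\item[(iii)] $Y$ is \emph{$\A$-tight in $X$} if there are intervals
$I_0<I_1<\cdots$ such that $Y\not\emb X_{\N\setminus\bigcup_{j\in J}I_j}$ for
every infinite $J\subseteq\N$.
\item[(iv)] $X$ is \emph{$\A$-tight} if every block sequence $Y\le X$ is
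$\A$-tight in $X$.
\end{enumerate}
\end{defi}

Of course $Y\not\emb X_A$ when $A$ is finite. By (A3), embeddings compose:
\begin{equation}\label{compose}
Y\emb_KX\ \text{ and }\ X\emb_{K'}M\quad\Longrightarrow\quad Y\emb_{KK'}M.
\end{equation}
Item (iv) is the notion of tightness for which Theorem~\ref{main} is proved in
\cite{CF}. The introduction of that paper words it with arbitrary $Y$.
Corollary~\ref{concrete} gives that form as well, for all the concrete systems
considered there.

\section{Large families for tightness}

\begin{defi}
Given $\varphi:\N\to\N$, a set $A\subseteq\N$ is \emph{$\varphi$-sparse} if it is
disjoint from $[n,n+\varphi(n)]$ for infinitely many $n$. A family $\E$ of
subsets of $\N$ is
\begin{enumerate}
\item[(i)] \emph{unbounded} if, for every $\varphi$, it contains a
$\varphi$-sparse set;
\item[(ii)] \emph{large} if, for every $\varphi$ and every $m$, it contains a
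$\varphi$-sparse set $A>m$.
\end{enumerate}
For a finite set $a$, we put $\E/a=\{B: a<B\text{ and }a\cup B\in\E\}$.
\end{defi}

A finite modification of a $\varphi$-sparse set is $\varphi$-sparse, and a family
which includes a large family is large. Here is the pigeonhole lemma.

\begin{lemma}\label{pigeon}
If $\bigcup_{k\in\N}\E_k$ is unbounded, then $\E_k/a$ is large for some $k$ and
some finite set $a$.
\end{lemma}

\begin{proof}
Otherwise, for each pair $(k,a)$ there are $m_{k,a}$ and $\varphi_{k,a}$ such
that $\E_k/a$ contains no $\varphi_{k,a}$-sparse set $B>m_{k,a}$. Put
\[
\varphi(n)=\max\{m_{k,a}+\varphi_{k,a}(n):\ k\le n,\ a\subseteq[0,n)\}.
\]
Some $\E_k$ contains a $\varphi$-sparse set $A$. Fix $n\ge k$ such that $A$ is
disjoint from $[n,n+\varphi(n)]$, and let $a=A\cap[0,n)$ and $B=A\setminus a$.
Then $B\in\E_k/a$ and $B>\varphi(n)\ge m_{k,a}$. Also $B$ is
$\varphi_{k,a}$-sparse, because it is $\varphi$-sparse and
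$\varphi(l)\ge\varphi_{k,a}(l)$ for all $l\ge n$. This is a contradiction.
\end{proof}

\begin{prop}\label{start}
If $Y$ is not $\A$-tight in $X$, then the family $\E_K=\{A:Y\emb_KX_A\}$ is large
for some integer $K\ge1$.
\end{prop}

\begin{proof}
Given $\varphi$, choose intervals $I_0<I_1<\cdots$, each containing an interval
of the form $[n,n+\varphi(n)]$. They do not witness tightness, so $Y\emb X_A$ for
some $\varphi$-sparse $A$. Thus $\bigcup_K\E_K$ is unbounded, and by
Lemma~\ref{pigeon} some $\E_K/a$ is large.

Let $c=1+4|a|C$. Given $\varphi$ and $m$, take a set $b>m$ with $|b|=|a|$, and
then a $\varphi$-sparse $B\in\E_K/a$ with $B>b\cup\{m\}$. By
Lemma~\ref{basic}(ii) and (A2),
\[
Y\emb_KX_{a\cup B}\emb_cX_{b\cup B}.
\]
So $b\cup B\in\E_{cK}$ by \eqref{compose}. Since $b\cup B$ is $\varphi$-sparse
and $b\cup B>m$, the family $\E_{cK}$ is large.
\end{proof}

\section{States for minimality}

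A state records a constant and the initial parts of three objects: a block
sequence to be embedded, its image, and a block sequence whose span contains this
image.

\begin{defi}
A \emph{state} is a quadruple $p=(K,s,t,f)$, where $K\ge1$ is an integer, $s$ and
$f$ are finite block sequences, and $t$ is a finite sequence in $\D$. Given block
sequences $L$ and $M$, let $\E_{L,M}(p)$ be the family of all $A\subseteq\N$ for
which there is $u\in\A$ such that
\[
u\text{ begins with }t,\qquad u\sim_Ks\cat L,\qquad
\text{the terms of $u$ lie in }[f]+[M_A].
\]
The pair $(L,M)$ \emph{accepts} $p$ if $\E_{L,M}(p)$ is large.
\end{defi}

There are countably many states. Proposition~\ref{start} says that if a block
sequence $Y$ is not $\A$-tight in $X$, then $(Y,X)$ accepts a state
$(K,\emptyset,\emptyset,\emptyset)$.

\begin{lemma}\label{extend}
Suppose that $(L,M)$ accepts $p=(K,s,t,f)$.
\begin{enumerate}
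\item[(i)] The sequence $t$ is an initial segment of a member of $\A$, is
$K$-equivalent to an initial segment of $s\cat L$, and has its terms in $[f]$.
In particular, $|t|\le|f|$.
\item[(ii)] If $M\le^*V$, there are $v\in\D$ and a finite block sequence $g>f$
with terms in $[V]$ such that $(L,M)$ accepts $(K,s,t\cat v,f\cat g)$.
\item[(iii)] If $|t|\le|s|$ and $g>s$ is any finite block sequence with terms in
$[L]$, then $(L,M)$ accepts $(K,s\cat g,t,f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $A\in\E_{L,M}(p)$ so far out that $M_A$ is supported after $f$ and $t$.
The terms of $t$ lie in $[f]+[M_A]$, hence in $[f]$. The first two assertions are
immediate from the definition. The second one shows that the terms of $t$ are
linearly independent, so $|t|\le|f|$.

(ii) Choose $m$ such that the terms of $M$ of index greater than $m$ lie in $[V]$
and are supported after $f$. For $v\in\D$, let
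\[
\E_v=\{A\in\E_{L,M}(K,s,t\cat v,f):A>m\}.
\]
The union of these countably many families is $\{A\in\E_{L,M}(p):A>m\}$, which is
unbounded. By Lemma~\ref{pigeon}, some $\E_v/a$ is large. It is then nonempty, so
$a>m$. With $g=M_a$ we have $\E_v/a\subseteq\E_{L,M}(K,s,t\cat v,f\cat g)$.

(iii) The block sequence $W=(s\cat g)\cat L$ satisfies $W\le s\cat L$. Let $u$
witness that $A\in\E_{L,M}(p)$, and let $T$ be the isomorphism sending $s\cat L$
to $u$. The sequence $(Tw_n)_n$ belongs to $\A$ by (A2) and (A3). It is
$K$-equivalent to $W$ and has its terms in $[f]+[M_A]$. It begins with $t$,
because $|t|\le|s|$. Hence $\E_{L,M}(p)\subseteq\E_{L,M}(K,s\cat g,t,f)$.
\end{proof}

\section{The tight-minimal dichotomy}

\begin{proof}[Proof of Theorem~\ref{main}]
We use only that $\D$ is countable and contains the basis, and that $\A$
satisfies (A1)--(A3).

\medskip
\noindent\emph{Step 1: the first diagonalization.} For a block sequence $X$, let
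$\tau(X)$ be the set of states accepted by some pair $(L,M)$ with $L,M\le^*X$.
Clearly $X'\le^*X$ implies $\tau(X')\subseteq\tau(X)$.

Enumerate the states as $p_0,p_1,\dots$ and put $X_0=(e_n)_n$. Choose
$X_{k+1}\le^*X_k$ with $p_k\notin\tau(X_{k+1})$ if this is possible, and let
$X_{k+1}=X_k$ otherwise. By Lemma~\ref{basic}(i), there is $X$ with $X\le^*X_k$
for all $k$. If $p_k\in\tau(X)$, then the choice was not possible at stage $k$.
Therefore
\begin{equation}\label{stable}
\tau(X')=\tau(X)\quad\text{for every }X'\le^*X.
\end{equation}
Call the states in $\tau(X)$ \emph{good}.

If $X$ is $\A$-tight, we are done. If not, Proposition~\ref{start} gives an
integer $K$, fixed from now on, such that $(K,\emptyset,\emptyset,\emptyset)$ is
good.

\medskip
\noindent\emph{Step 2: the second diagonalization.} List the good states as
$q_0,q_1,\dots$ and put $L_{-1}=X$. Using \eqref{stable}, choose successively
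$L_k,M_k\le^*L_{k-1}$ such that $(L_k,M_k)$ accepts $q_k$. Take $Z$ with
$Z\le^*L_k$ for all $k$. By \eqref{stable} again, there are $Y,N\le^*Z$ such that
$(Y,N)$ accepts $(K,\emptyset,\emptyset,\emptyset)$.

We shall prove that
\begin{equation}\label{goal}
Y\emb_{K^2}M\quad\text{for every block sequence }M\le^*X.
\end{equation}
Since $M\le Y$ implies $M\le^*X$, this shows that $Y$ is $\A$-minimal.

\medskip
\noindent\emph{Step 3: the induction.} Fix $M\le^*X$. We construct finite
sequences $s_i,t_i,r_i,f_i$, each extending its predecessor, such that
$|t_i|=|r_i|=i$ and
\begin{enumerate}
\item[(a)] $(Y,N)$ accepts $(K,\emptyset,t_i,s_i)$;
\item[(b)] $(K,s_i,r_i,f_i)$ is good, and the terms of $f_i$ lie in $[M]$.
\end{enumerate}
Thus $s_i$ carries the image of a first embedding and is the domain of a second
one. By Lemma~\ref{extend}(i), condition (a) implies that $|s_i|\ge i$.

For $i=0$ take all four sequences empty. Given those of index $i$, let $k$ be
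such that $q_k=(K,s_i,r_i,f_i)$. Since $N\le^*L_k$, Lemma~\ref{extend}(ii)
applied to (a) gives $t_{i+1}$ and $s_{i+1}=s_i\cat g$ which satisfy (a), the
terms of $g$ lying in $[L_k]$.

As $|r_i|\le|s_i|$, Lemma~\ref{extend}(iii) shows that $(L_k,M_k)$ accepts
$(K,s_{i+1},r_i,f_i)$. This state is therefore good, and by \eqref{stable} it is
also accepted by a pair $(L',M')$ with $L',M'\le^*M$. Now Lemma~\ref{extend}(ii),
with $V=M$, gives $r_{i+1}$ and $f_{i+1}$ such that the terms of $f_{i+1}$ lie in
$[M]$ and $(L',M')$ accepts $(K,s_{i+1},r_{i+1},f_{i+1})$. Since $L',M'\le^*X$,
this is (b), and the construction is complete.

Let $S$, $t$ and $r$ be the unions of the $s_i$, the $t_i$ and the $r_i$. As
$|s_i|\ge i$, the block sequence $S$ is infinite. By Lemma~\ref{extend}(i) and
(A1), both $t$ and $r$ belong to $\A$. By the same lemma, (a) shows that
$t\sim_KY$ and that $t$ has its terms in $[S]$, while (b) shows that $r\sim_KS$
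and that $r$ has its terms in $[M]$. Hence
\[
Y\emb_KS\emb_KM,
\]
and \eqref{goal} follows from \eqref{compose}.
\end{proof}

\subsection{Corollaries from the dichotomy}

We finish by checking that, for the systems of \cite[Table 1]{CF}, tightness
extends from block sequences to arbitrary basic sequences.

\begin{coro}\label{concrete}
Let $\D$ be $\{e_n:n\in\N\}$, $\{\pm e_n:n\in\N\}$ or $\DD$. Let $\A$ consist of
all sequences in $\D$, of the disjointly supported ones, or of the successive
ones. Then $E$ has a block sequence which is $\A$-minimal, or one in which every
normalized basic sequence is $\A$-tight.
\end{coro}

\begin{proof}
Properties (A1)--(A3) are immediate in each case, so we may assume that there is
an $\A$-tight block sequence $X$. Let $Y$ be a normalized basic sequence. If
$Y\not\emb X$, any intervals will do. Otherwise $Y$ is equivalent to some
$u\in\A$ with terms in $[X]$.

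If $\A=\DD^\omega$, elimination of coordinates gives a block sequence $Z\le X$
made of $\mathbf F$-linear combinations of successive groups of terms of $u$. In
the other cases $u$ is disjointly supported, and we obtain a block sequence
$Z\le X$ by normalizing a subsequence of $u$. The same operations, with the same
coefficients, turn any $w\in\A$ equivalent to $Y$ into a member of $\A$
equivalent to $Z$. So $Y\emb X_A$ implies $Z\emb X_A$, and intervals which
witness the tightness of $Z$ in $X$ also witness that of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{third}]
Pass to a subspace with a normalized basis and apply Corollary~\ref{concrete}
with $\D=\DD$ and $\A=\DD^\omega$. By the principle of small perturbations,
$Y\emb X$ now holds exactly when $[Y]$ embeds isomorphically into $[X]$, and every
subspace of $[X]$ contains a copy of $[M]$ for some $M\le X$. So in the first
alternative we have a minimal space. In the second we have a tight basis, since
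every Banach space contains a normalized basic sequence.
\end{proof}

\end{document}
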